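\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\RR{\mathbb{R}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\zz{\mathbf{z}}
\def\ff{\mathbf{f}}
\def\bA{\mathbf{A}}
\def\bK{\mathbf{K}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cN{\mathcal{N}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Reconstruction for multi-wave imaging in attenuating media\\[.2em] with arbitrary measurement time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We study the reconstruction problem of TAT/PAT for the damped wave equation. Palacios obtained a convergent Neumann series for smooth damping in a strictly convex non-trapping domain, when the measurement time exceeds the length of the longest geodesic. We prove that the series converges for every measurement time, every smooth sound speed and every bounded non-negative damping. For photoacoustic data, its projected form recovers the source in the whole domain of influence, which is optimal. The proof rests on a uniqueness theorem with the sharp time, valid also for partial data, that needs no foliation or visibility condition. After averaging the time reversal, the convexity of the domain can be dropped too.
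\end{abstract}

\noindent{\it Keywords:} Multiwave imaging; Neumann series; damped wave equation; unique continuation; defect measures

\bigskip
\centerline{\sc 1. Introduction}
\medskip

In {\it thermoacoustic} and {\it photoacoustic tomography} (TAT/PAT) a short electromagnetic pulse generates a pressure wave inside a body $\Omega\subset\RR^n$. The first step of the imaging procedure is to recover the initial pressure $f$ from the values of the wave on $(0,T)\times\partial\Omega$. A basic model that accounts for the attenuation of sound is
\begin{equation}\label{TAT}
\left\{\begin{array}{rcl}
(\partial_t^2+a\partial_t-c^2\Delta)u&=&0\quad\text{in }(0,T)\times\RR^n,\\
u|_{t=0}&=&f,\\
u_t|_{t=0}&=&-af.
\end{array}\right.
\end{equation}
Two times, both measured in the metric $g=c^{-2}dx^2$, govern the problem:
$$T_0=\sup\{|\gamma|_g:\gamma\subset\overline\Omega\text{ a geodesic segment}\},\qquad T_1=\max_{x\in\overline\Omega}\dist(x,\partial\Omega).$$
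One has $2T_1\le T_0$. The time $T_1$ is always finite, while $T_0=\infty$ for trapping speeds. By finite speed of propagation, no method can recover every $f$ when $T<T_1$.

For $a=0$, Stefanov and Uhlmann \cite{SU09,SU11} proved uniqueness from time $T_1$ on, and gave a Neumann series whose error operator is a contraction for $T>T_0/2$. Whether that series converges between the two thresholds, and in particular whether it converges for trapping speeds, was left open by Qian, Stefanov, Uhlmann and Zhao \cite[\S3.4]{QSUZ}. For a model with a reflecting boundary, Chervova and Oksanen \cite{CO} constructed a different iteration that does converge under the uniqueness condition alone. Their proof uses that its error operator is self-adjoint.

The damping destroys the symmetry in time on which the undamped uniqueness proof depends. Homan \cite{Homan} proved uniqueness for $T>2T_1$ and convergence of a Neumann series for small $a$. Palacios \cite{P16} changed the sign of the damping in the time reversal and obtained a contraction for every smooth $a\geq0$, provided that $\Omega$ is strictly convex and $T_0<T<\infty$. This is the theorem we improve. Acosta and Palacios \cite{AP} reached the uniqueness time $T_1$ when the level sets of $\dist(\cdot,\partial\Omega)$ form a smooth strictly convex foliation. Haltmeier and Nguyen \cite{HN} analyzed iterative methods for partial data, taking injectivity as a hypothesis. Palacios \cite{P22} then proved injectivity under the condition that all singularities are visible, and pointed out that the optimal time remained unclear. That paper also revises and extends the reconstruction of \cite{P16}.

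In this article we remove the non-trapping hypothesis, the lower bound on $T$ and the regularity of $a$ from the reconstruction theorem. The series always converges in the energy norm, and for \eqref{TAT} its sum equals $f$ at all points within distance $T$ of the boundary. The case $a=0$ answers the question of \cite{QSUZ}. We also prove that the damped problem has exactly the same uniqueness region as the undamped one, for complete and for partial data.

There are two new steps. For uniqueness we use the odd extension in time, a device familiar from the Bukhgeim--Klibanov method \cite{BK}. The extended equation has a coefficient that jumps at $t=0$, so Tataru's theorem cannot be used across $t=0$. It can be used on either side, however, and it confines the support to a wedge. Such a wedge can always be touched by a pseudoconvex surface, and H\"ormander's theorem then applies. For convergence, the difficulty is that the error operator may have norm one and is not self-adjoint. We show that at high frequencies it can almost preserve the norm of a vector only if it almost fixes that vector.

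\bigskip
\centerline{\sc 2. Preliminaries}
\medskip

Throughout, $n\ge2$ and $\Omega\subset\RR^n$ is a bounded domain with smooth boundary and outer unit normal $\nu$. The speed $c>0$ is smooth, $a\ge0$ is a bounded Borel function, and $c-1=a=0$ in $\RR^n\setminus\Omega$. Waves are real valued. Distances, geodesics and the balls $B(y,r)$ refer to $g$, and $L^2$ spaces in $x$ carry the measure $c^{-2}dx$.

The energy of $\ff=[f_1,f_2]$ in a set $U$ is
$$E_U(\ff)=\int_U(|\nabla f_1|^2+c^{-2}|f_2|^2)\,dx.$$
We write $\|\cdot\|$ for $E_\Omega^{1/2}$ and $\langle\cdot,\cdot\rangle$ for the corresponding bilinear form, also for pairs that do not vanish on $\partial\Omega$. They make $\cH(\Omega)=H^1_0(\Omega)\oplus L^2(\Omega)$ a Hilbert space, whose elements we extend by zero. For $\ff\in\cH(\Omega)$ let $u$ solve
\begin{equation}\label{IVP}
(\partial_t^2+a\partial_t-c^2\Delta)u=0\quad\text{in }(0,T)\times\RR^n,\qquad \uu(0)=\ff,
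\end{equation}
where $\uu=[u,u_t]$. The damping is a bounded perturbation of the wave group. Hence \eqref{IVP} is well posed in both time directions, and $u\in C^j([0,T];H^{2-j})$, $j=0,1,2$, if $\ff\in H^2(\RR^n)\oplus H^1(\RR^n)$. The solution vanishes where $t<\dist(x,\supp\ff)$, and
\begin{equation}\label{energy}
E_{\RR^n}(\uu(t))=E_{\RR^n}(\uu(T))+2\int_t^T\!\!\int_\Omega ac^{-2}u_t^2\,dx\,dt'.
\end{equation}
We fix $R$ so large that all these solutions are supported in $|x|<R-1$, and we denote the exterior energy by
$$e(t)=E_{\RR^n\setminus\Omega}(\uu(t)).$$
A {\it Dirichlet wave} is a finite energy solution of $z_{tt}=c^2\Delta z$ in $\RR\times\Omega$ that vanishes on $\RR\times\partial\Omega$.

We call $\Omega$ {\it strictly convex} if $\partial\Omega$ has positive definite second fundamental form. This means the same for $g$ and for the Euclidean metric, because $c-1$ vanishes to infinite order on $\partial\Omega$. In that case a geodesic that leaves $\overline\Omega$ continues as a straight line and never returns. A geodesic tangent to $\partial\Omega$ leaves $\overline\Omega$ at once in both directions.

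\bigskip
\centerline{\sc 3. Main results}
\medskip

The measurement operator is $\Lambda_a\ff=u|_{[0,T]\times\partial\Omega}$. Given $h=\Lambda_a\ff$, let $\phi$ be the harmonic extension of $h(T)$ to $\Omega$. The time reversal of \cite{P16} is $\bA_ah=\vv(0)$, where
\begin{equation}\label{TR}
\left\{\begin{array}{rcl}
(\partial_t^2-a\partial_t-c^2\Delta)v&=&0\quad\text{in }(0,T)\times\Omega,\\
\vv(T)&=&[\phi,0],\\
v|_{(0,T)\times\partial\Omega}&=&h.
\end{array}\right.
\end{equation}
We apply $\bA_a$ only on the range of $\Lambda_a$, and there no further regularity of $h$ is needed. Indeed, let $w$ be the finite energy solution of
\begin{equation}\label{error}
\left\{\begin{array}{rcl}
(\partial_t^2-a\partial_t-c^2\Delta)w&=&-2au_t\quad\text{in }(0,T)\times\Omega,\\
\ww(T)&=&\uu(T)-[\phi,0],\\
w|_{(0,T)\times\partial\Omega}&=&0.
\end{array}\right.
\end{equation}
Then $v=u-w$ is the unique finite energy solution of \eqref{TR}. The error operator $\bK_a=\Id-\bA_a\Lambda_a$ maps $\ff$ to $\ww(0)$.

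As in \cite{P16}, we have $w_{tt}-c^2\Delta w=-a(u_t+v_t)$, and therefore
$$\frac{d}{dt}\|\ww\|^2=2\int_\Omega ac^{-2}(v_t^2-u_t^2)\,dx,\qquad \|\ww(T)\|^2=\|\uu(T)\|^2-\|[\phi,0]\|^2.$$
Together with \eqref{energy} this gives
\begin{equation}\label{loss}
\|\uu(t)\|^2+e(t)-\|\ww(t)\|^2=e(T)+\|[\phi,0]\|^2+2\int_t^T\!\!\int_\Omega ac^{-2}v_t^2\,dx\,dt'.
\end{equation}
Let $D(\ff)$ be the right hand side at $t=0$. It is a bounded non-negative quadratic form, and
\begin{equation}\label{D}
\|\bK_a\ff\|^2=\|\ff\|^2-D(\ff).
\end{equation}

We treat at the same time arbitrary Cauchy data and the data of \eqref{TAT}, which form the closed subspace $\cV=\{[f,-af]:f\in H^1_0(\Omega)\}$. Let
$$(\cX,\ell)=(\cH(\Omega),2)\qquad\text{or}\qquad(\cX,\ell)=(\cV,1),$$
and let $\Pi$ be the orthogonal projection of $\cH(\Omega)$ onto $\cX$. In the first case $\Pi=\Id$. In the second, $\Pi[g_1,g_2]=[p,-ap]$, where $p\in H_0^1(\Omega)$ solves
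$$-\Delta p+c^{-2}a^2p=-\Delta g_1-c^{-2}ag_2.$$
The use of a projection in the iteration follows \cite{SU11}. We set
$$\bK=\Id-\Pi\bA_a\Lambda_a=\Pi\bK_a\quad\text{on }\cX,\qquad\cN=\{\ff\in\cX:\Lambda_a\ff=0\},$$
and we let $P_\cN$ be the orthogonal projection onto $\cN$.

The statements on the norm of $\bK$, and only those, use the following condition.
\begin{itemize}
\item[(C)] For every geodesic $\gamma$, the function $a$ is continuous at the point $\gamma(t)$ for almost every $t$.
\end{itemize}
It holds for continuous $a$, and it allows jumps across surfaces that meet each geodesic in a set of zero length.

\begin{theorem}\label{main}
Let $\Omega$ be strictly convex and let $T>0$ be arbitrary.
\begin{itemize}
\item[(i)] For every $\ff\in\cX$, with convergence in the energy norm,
\begin{equation}\label{series}
\sum_{m=0}^\infty\bK^m\Pi\bA_ah=\ff-P_\cN\ff,\qquad h=\Lambda_a\ff.
\end{equation}
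\item[(ii)] The sum equals $\ff$ for all $\ff\in\cX$ if and only if $T\ge\ell T_1$. If $\cX=\cV$, then for every $T$ the sum equals $\ff$ in $\{x\in\Omega:\dist(x,\partial\Omega)<T\}$.
\item[(iii)] Under {\rm(C)}, $\|\bK\|<1$ if $T>\ell T_0/2$, and $\|\bK\|=1$ if $T<\ell T_0/2$.
\end{itemize}
\end{theorem}

The theorem of \cite{P16} is the first assertion of (iii) for $\cX=\cH(\Omega)$ and smooth $a$. For smooth $a$, the threshold $T_0/2$ is the visibility time of \cite{HN,P22}, and we do not claim it as new. The main content of the theorem is in (i) and (ii). The latter depends on the next result.

\begin{theorem}\label{uniq}
Let $\Gamma=\partial\Omega$, or let $\Omega$ be strictly convex and $\Gamma\subset\partial\Omega$ be open and non-empty. Let $f\in H_0^1(\Omega)$ and $T>0$. The solution of \eqref{TAT} vanishes on $(0,T)\times\Gamma$ if and only if $f=0$ in $\{x:\dist(x,\Gamma)<T\}$.
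\end{theorem}

For general domains we average over the final time, as Stefanov and Yang \cite{SY} did for reflecting boundaries. We also insert a relaxation factor, here $1/2$, as is done for full field data in \cite{DHKNN}. Let $\bA_a^s$ be the time reversal with $T$ replaced by $s\le T$, and put
$$\overline\bA_a=\frac1{2T}\int_0^T\bA_a^s\,ds,\qquad\overline\bK=\Id-\Pi\overline\bA_a\Lambda_a\quad\text{on }\cX.$$

\begin{theorem}\label{general}
For any bounded domain $\Omega$ with smooth boundary, parts {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold with $\overline\bA_a,\overline\bK$ in place of $\bA_a,\bK$. Under {\rm(C)}, $\|\overline\bK\|<1$ if $T>\ell T_0/2$, and $\|\overline\bK\|=1$ if the open set $\Omega$ contains a compact geodesic segment of length $2T/\ell$.
\end{theorem}

\begin{remark}
The Landweber iteration started at zero converges to the component of the unknown orthogonal to the kernel. By Theorem \ref{uniq}, with data in $L^2((0,T)\times\Gamma)$ it therefore recovers $f$ in $\{\dist(x,\Gamma)<T\}$, whether or not the singularities are visible.
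\end{remark}

\begin{remark}
We do not decide the value of $\|\bK\|$ at $T=\ell T_0/2$, whether (C) can be omitted in (iii), or whether the series without averaging converges in norm in non-convex domains.
\end{remark}

\bigskip
\centerline{\sc 4. Unique continuation}
\medskip

\noindent{\bf 4.1 Continuation from an open set.}
We use two known theorems. The first is Tataru's theorem \cite{Tataru} on unique continuation across non-characteristic surfaces, in its usual global form (see \cite[Theorem 3.16]{KKL} and \cite{LL}). It allows lower order coefficients that are bounded and independent of $t$.
\begin{itemize}
\item[(T)] Let $\omega\subset O\subset\RR^n$ be open, with $O$ connected. If $W\in H^1_{loc}((t_1,t_2)\times O)$ solves the damped wave equation and vanishes in $(t_1,t_2)\times\omega$, then $W=0$ where $\dist_O(x,\omega)<\min(t-t_1,t_2-t)$. Here $\dist_O$ is computed with paths in $O$.
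\end{itemize}
The second is a case of H\"ormander's theorem \cite[Theorem 28.3.4]{Hor}, which allows bounded lower order coefficients that depend on time. Let $p=c^2|\xi|^2-\tau^2$ and let $H_p$ be its Hamilton field.
\begin{itemize}
\item[(H)] Let $\vartheta$ be smooth near $(t_0,x_0)$, with $\vartheta=0$ and $p(d\vartheta)\ne0$ at that point. Assume $H_p^2\vartheta>0$ at all non-zero covectors over $(t_0,x_0)$ where $p=H_p\vartheta=0$. If, near $(t_0,x_0)$, a function $W\in H^2$ satisfies $|W_{tt}-c^2\Delta W|\le C|W_t|$ and vanishes in $\{\vartheta>0\}$, then $W=0$ in a neighborhood of $(t_0,x_0)$.
\end{itemize}
The second of H\"ormander's two pseudoconvexity conditions is void here, since $p$ is a real quadratic form and the surface is non-characteristic.

\begin{proposition}\label{cont}
Let $u$ solve \eqref{TAT} with $f\in H_0^1(\Omega)$. If $u=0$ in $(0,T)\times\omega$, where $\omega$ is a neighborhood of a point $y\in\RR^n$, then $f=0$ in $B(y,T)$.
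\end{proposition}

\begin{proof}
Let $W(t)=\int_0^tu(s)\,ds$. Since $u_t+au=0$ at $t=0$, the function $W$ solves the damped wave equation with Cauchy data $[0,f]$. Extend $W$ as an odd function of $t$. Then $W\in H^2((-T,T)\times\RR^n)$ and
\begin{equation}\label{odd}
W_{tt}+\operatorname{sgn}(t)\,aW_t-c^2\Delta W=0.
\end{equation}
Clearly $f=0$ near $y$. Let $r\in(0,T]$ be the largest number such that $f=0$ in $B(y,r)$, and suppose that $r<T$.

Over $B(y,r)$ the Cauchy data of $W$ vanish at $t=0$. So the function equal to $W$ for $t>0$ and to zero for $t<0$ solves the damped equation in $(-T,T)\times B(y,r)$. Minimizing geodesics from $y$ to points of this ball stay in the ball, and (T) gives
\begin{equation}\label{cyl}
W=0\quad\text{in }(0,T-r)\times B(y,r).
\end{equation}

Let $\dist(x_0,y)=r$. On a minimizing geodesic from $y$ to $x_0$ choose $y_1\neq x_0$ so close to $x_0$ that
$$\sigma(x)=\dist(x,y_1)-\dist(x_0,y_1)$$
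is smooth near $x_0$. The ball $\{\sigma<0\}$ is contained in $B(y,r)$, and the distance from $x$ to it is $\max(\sigma(x),0)$. Apply (T) in $(0,T-r)\times\RR^n$, starting from \eqref{cyl}. Since $W$ is odd, we obtain
$$W=0\quad\text{in }\{\sigma(x)<|t|<(T-r)/2\}.$$
Thus, near $(0,x_0)$, the support of $W$ lies in the wedge $\sigma\ge|t|$.

Let $\vartheta=\kappa t^2-\sigma(x)$. Whatever the size of $\kappa>0$, we have $\kappa t^2\le|t|$ for small $t$. Hence $W$ vanishes in $\{\vartheta>0\}$ near $(0,x_0)$. At that point $p(d\vartheta)=1$, and on $\{p=0\}$
$$H_p^2\vartheta=8\kappa\tau^2-4\operatorname{Hess}_g\sigma(\xi^\sharp,\xi^\sharp),\qquad|\xi^\sharp|_g^2=\tau^2,$$
where $\xi^\sharp=c^2\xi$. This is positive for large $\kappa$. By \eqref{odd} and (H), $W=0$ near $(0,x_0)$, and so $f=W_t(0)=0$ near $x_0$.

The sphere $\{\dist(\cdot,y)=r\}$ is compact. It follows that $f$ vanishes in a larger ball, contrary to the choice of $r$.
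\end{proof}

\noindent{\bf 4.2 Proof of Theorem \ref{uniq}.}
The ``if'' part is finite speed of propagation. Assume that $u=0$ on $(0,T)\times\Gamma$. If $\Gamma=\partial\Omega$, uniqueness for the exterior Dirichlet problem gives $u=0$ outside $\Omega$, and we apply Proposition \ref{cont} at every $y\notin\overline\Omega$.

For $\Gamma\neq\partial\Omega$ we combine Proposition \ref{cont} with the iteration of \cite{FPR,SU09}. Fix $y\in\Gamma$, and let $d_e$ be the distance computed with paths in $\RR^n\setminus\Omega$. We claim that
$$\delta=\min_{z\in\partial\Omega\setminus\Gamma}\big(d_e(z,y)-\dist(z,y)\big)>0.$$
Otherwise a shortest exterior path from some $z\ne y$ to $y$ would be a geodesic of $g$, hence a straight segment. But a chord of a strictly convex domain passes through the domain.

Suppose that $f=0$ in $B(y,r)$ for some $r\ge0$. Put
$$T'=\min(r+\delta,T),\qquad\beta(t,x)=\max\big(T'-t-d_e(x,y),0\big).$$
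Then $\beta u=0$ on $(0,T)\times\partial\Omega$. On $\Gamma$ this is the hypothesis. At $z\in\partial\Omega\setminus\Gamma$, the inequality $\beta(t,z)>0$ implies $t+\dist(z,y)<r$, and $u$ vanishes there by finite speed of propagation.

Let $W$ be the primitive of $u$ used above. The weight $\beta$ is Lipschitz with $|\nabla\beta|\le-\beta_t$, and $\beta W_t=0$ on the boundary. Hence
$$\frac d{dt}\int_{\RR^n\setminus\Omega}\beta\,(W_t^2+|\nabla W|^2)\,dx=\int_{\RR^n\setminus\Omega}\Big(\beta_t(W_t^2+|\nabla W|^2)-2W_t\nabla W\cdot\nabla\beta\Big)dx\le0.$$
The integral on the left is zero at $t=0$. So $u=W_t$ vanishes in the exterior wherever $\beta>0$. Applying Proposition \ref{cont} at exterior points that tend to $y$, we find that $f=0$ in $B(y,T')$. Starting from $r=0$, finitely many such steps give $f=0$ in $B(y,T)$. \qed

\medskip
\noindent{\bf 4.3 The kernel.}
We can now describe when the measurements determine $\ff\in\cX$.

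\begin{lemma}\label{kernel}
{\rm(a)} $\cN=\{0\}$ if and only if $T\ge\ell T_1$.

{\rm(b)} If $\Omega$ is strictly convex and $e(T)=0$, then $\Lambda_a\ff=0$.
\end{lemma}

\begin{proof}
(a) The set $\{x\in\Omega:\dist(x,\partial\Omega)=T_1\}$ has measure zero, being a level set of a Lipschitz function whose gradient is non-zero almost everywhere. For $\cX=\cV$ the claim thus follows from Theorem \ref{uniq}.

For $\cX=\cH(\Omega)$ we argue as in \cite{Homan}. If $\Lambda_a\ff=0$, then $u=0$ outside $\Omega$, and by (T) $\uu(T/2)=0$ where $\dist(x,\partial\Omega)<T/2$. When $T\ge2T_1$ this gives $\uu(T/2)=0$, hence $\ff=0$. When $T<2T_1$, prescribe non-zero data at time $T/2$ with compact support in $\{x\in\Omega:\dist(x,\partial\Omega)>T/2\}$. The solution stays inside $\Omega$ for $0\le t\le T$, so its initial value belongs to $\cN$.

(b) The Cauchy data of $u$ vanish outside $\Omega$ at $t=0$ and at $t=T$. Extended by zero in time, $u$ is therefore a solution of the wave equation in $\RR\times(\RR^n\setminus\overline\Omega)$ with bounded support. Its Fourier transform in $t$ solves the Helmholtz equation, so it is analytic in $x$, and it vanishes for large $|x|$. Since the exterior is connected, $u=0$ there.
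\end{proof}

\bigskip
\centerline{\sc 5. Geometric optics}
\medskip

\noindent{\bf 5.1 Transport of the energy.}
We regard the solutions of \eqref{IVP} as functions on a flat torus $M$, so large that geodesic segments of length $T$ issued from $\{|x|\le R\}$ are the same as in $\RR^n$. The operator $Q=(-c^2\Delta)^{1/2}$ is a self-adjoint classical $\Psi$DO on $M$ with principal symbol $c|\xi|$, and it preserves real functions. Let $\Phi^t$ be the geodesic flow on $S^*M$, and let $\gamma_\rho(t)$ be the base point of $\Phi^t\rho$. The function $\psi=u_t-iQu$ satisfies
\begin{equation}\label{half}
\psi_t+iQ\psi=-au_t,\qquad u_t=\operatorname{Re}\psi,\qquad\|\psi(t)\|_{L^2}^2=E_M(\uu(t)).
\end{equation}

We describe its high frequency part with microlocal defect measures \cite{Gerard}. Every sequence $\psi_k\rightharpoonup0$ in $L^2(M)$ has a subsequence for which there is a finite measure $\mu\geq0$ on $S^*M$ with
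$$(G\psi_k,\psi_k)\to\int\sigma_p(G)\,d\mu$$
for all classical $\Psi$DOs $G$ of order zero. For smooth $a$ the transport law in part (d) below is well known \cite{Lebeau}.

\begin{lemma}\label{measures}
Let $\ff_k\rightharpoonup0$ in $\cH(\Omega)$. Along a subsequence, $\psi_k(t)$ has a defect measure $\mu_t$ for every $t\in[0,T]$. Put $\tilde\mu_t(F)=\mu_t(\Phi^tF)$. Then:
\begin{itemize}
\item[(a)] $\int\chi\,d\mu_t=\lim\int\chi\,(|\nabla u_k(t)|^2+c^{-2}|\partial_tu_k(t)|^2)\,dx$ for $\chi\in C^\infty(M)$. If $\ff_k\in\cV$, then $\mu_0$ is invariant under $\xi\mapsto-\xi$.
\item[(b)] $|\tilde\mu_t(F)^{1/2}-\tilde\mu_s(F)^{1/2}|\le C|t-s|$ for all Borel sets $F$.
\item[(c)] $\tilde\mu_s=\tilde\mu_t$ on the open set of $\rho$ such that $\gamma_\rho([s,t])\cap\overline\Omega=\emptyset$.
\item[(d)] Under {\rm(C)}, $e^{-T\sup a}\mu_0\le\tilde\mu_t\le\mu_0$.
\end{itemize}
\end{lemma}

\begin{proof}
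We omit the index $k$. By \eqref{half}, $\tilde\psi=e^{itQ}\psi$ satisfies
\begin{equation}\label{duh}
\tilde\psi(t)-\tilde\psi(s)=-\int_s^te^{irQ}\,au_t(r)\,dr,
\end{equation}
so it is Lipschitz in $t$, uniformly in $k$. A subsequence along which $\tilde\psi(t)$ has a defect measure for rational $t$ thus works for all $t$. By Egorov's theorem, $G(t)=e^{-itQ}Ge^{itQ}$ is a $\Psi$DO with principal symbol $\sigma_p(G)\circ\Phi^{-t}$. Hence $\mu_t$ exists, and the measure of $\tilde\psi(t)$ is $\tilde\mu_t$.

(a) We have $|\psi|^2=u_t^2+(Qu)^2$. The operator $Q\chi Q+c^2\operatorname{div}(\chi\nabla\,\cdot)$ has order one, and $u(t)\to0$ in $H^{1/2}$. This gives the first claim. If $\ff=[f,-af]$, then $af\to0$ in $L^2$, so $\mu_0$ is the measure of the real sequence $Qf$. It is therefore even in $\xi$.

(b) Apply to \eqref{duh} an operator $G$ with principal symbol $b$. As $k\to\infty$ we get
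$$\big|\,\|b\|_{L^2(\tilde\mu_t)}-\|b\|_{L^2(\tilde\mu_s)}\big|\le C|t-s|\sup|b|.$$
Now approximate $1_F$ in $L^2(\tilde\mu_s+\tilde\mu_t)$ by smooth functions $0\le b\le1$.

(c) If $b$ is supported in the given set, then $G(r)1_\Omega$ is compact for $s\le r\le t$. Since $au_t(r)\rightharpoonup0$, \eqref{duh} shows that $G\tilde\psi(t)-G\tilde\psi(s)\to0$ in $L^2$.

(d) First let $a\geq0$ be any smooth function on $M$. For self-adjoint $G$,
$$\frac d{dt}(G\tilde\psi,\tilde\psi)=-\operatorname{Re}(G(t)a\psi,\psi)-\operatorname{Re}(G(t)a\overline\psi,\psi).$$
Let $Y(t)$ have order $-1$ and principal symbol $\sigma_p(G(t))a/(2ic|\xi|)$. By \eqref{half} and its conjugate,
$$\frac d{dt}(Y\overline\psi,\psi)=(i(YQ+QY)\overline\psi,\psi)+o(1)=(G(t)a\overline\psi,\psi)+o(1),$$
with bounded remainders. As $(Y\overline\psi,\psi)\to0$, the time integrals of $(G(t)a\overline\psi,\psi)$ tend to zero. It follows that
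$$d\tilde\mu_t(\rho)=\exp\Big(-\int_0^ta(\gamma_\rho(r))\,dr\Big)\,d\mu_0(\rho),$$
which implies (d).

Now assume (C). Let $a_\varepsilon$ be a mollification of $a$ at scale $\varepsilon$, and mark with $\varepsilon$ the objects obtained from the same initial data and the damping $a_\varepsilon$. Let $m_\varepsilon$ be the mollification at scale $\varepsilon$ of the function that assigns to $x$ the oscillation of $a$ on $\{x':|x'-x|<2\varepsilon\}$. Then $|a-a_\varepsilon|\le m_\varepsilon\le\sup a$, and $m_\varepsilon\to0$ at every continuity point of $a$. The energy estimate for $u-u^\varepsilon$ gives
$$\|\psi(t)-\psi^\varepsilon(t)\|_{L^2}\le\int_0^T\|m_\varepsilon\psi^\varepsilon(r)\|_{L^2}\,dr.$$
Using $\tilde\mu^\varepsilon_r\le\mu_0$ we obtain
$$\limsup_k\|\psi(t)-\psi^\varepsilon(t)\|_{L^2}^2\le T\int\!\!\int_0^Tm_\varepsilon(\gamma_\rho(r))^2\,dr\,d\mu_0(\rho).$$
The right hand side tends to zero with $\varepsilon$, by (C) and dominated convergence. So $\tilde\mu_t^\varepsilon\to\tilde\mu_t$ weakly, and the bounds pass to the limit.
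\end{proof}

\noindent{\bf 5.2 Estimates at the boundary.}
In this subsection $\Omega$ is strictly convex. Put $J=(-1,T+1)$, $\Sigma=J\times\partial\Omega$ and $S=\{|x|<R\}\setminus\overline\Omega$. If $(\tau,\eta)$ is dual to $(t,y)\in\Sigma$, the hyperbolic region is $\{|\eta|<|\tau|\}$. The first lemma is a standard trace estimate (compare \cite{BLR}), and we include its proof.

\begin{lemma}\label{trace}
Let $G$ be a $\Psi$DO of order zero on $\Sigma$ with compactly supported kernel and essential support in the hyperbolic region. If $U\in H^1(J\times S)$ solves $U_{tt}=\Delta U$, then
$$\|G(U|_\Sigma)\|_{H^1(\Sigma)}\le C\|U\|_{H^1(J\times S)}.$$
\end{lemma}

\begin{proof}
Write exterior points as $y+s\nu(y)$, and let $\Delta_s$ be the Laplacian of the parallel surface at distance $s$. Then $L=\partial_s^2-\partial_t^2+\Delta_s$ differs from $\Delta-\partial_t^2$ by a first order term. Put $V=\zeta(s)GU$, where $\zeta$ is a cutoff equal to one near $s=0$. Since $[L,G]$ is a tangential operator of order one,
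$$\|V\|_{H^1}+\|LV\|_{L^2}\le C\|U\|_{H^1}.$$
We may replace $G$ by smoothing approximations, bounded in order zero and with essential supports in a fixed closed subcone of the hyperbolic region. Then $V\in H^2$, by the equation. Multiplying $LV$ by $2\partial_s\overline V$ and integrating by parts in $s>0$, we get
$$\int_\Sigma\big(|\partial_sV|^2+|\partial_tV|^2-|\nabla_yV|^2\big)\le C\|U\|_{H^1}^2.$$
On the essential support of $G$ we have $\tau^2-|\eta|^2\ge C^{-1}(\tau^2+|\eta|^2)$. By G\aa rding's inequality, the left hand side is at least $C^{-1}\|G(U|_\Sigma)\|_{H^1}^2-C\|U|_\Sigma\|^2_{H^{1/2}}$. The trace theorem finishes the proof.
\end{proof}

The data $h$ cannot be estimated in this way near glancing directions. The next lemma avoids those directions by testing against waves that come from the interior.

\begin{lemma}\label{flux}
Let $Z\subset\Omega$ be compact and $s,t\in[0,T]$. There is a constant $C$ such that, for every $\ff\in C_0^\infty(\Omega)^2$ and every Dirichlet wave $z$ with $\supp\zz(s)\subset Z$, the data $h=\Lambda_a\ff$ satisfy
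$$\Big|\int_t^T\!\!\int_{\partial\Omega}h_t\,\partial_\nu z\,dS\,dt'\Big|\le C\|\zz(s)\|\Big(e(t)+e(T)+\int_0^Te(r)\,dr\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
We first check that reflected rays issued from $Z$ meet $\partial\Omega$ at angles bounded below, on bounded time intervals. Let $d$ be the distance to $\partial\Omega$ along such a ray. When $d$ and $|\dot d|$ are small, $\ddot d=-\kappa$, where $\kappa\ge C^{-1}$ depends smoothly on the position and on the tangential part of the velocity. The quantity $I=\dot d^2+2\kappa d$ is continuous at reflections, and $|\dot I|=2|\dot\kappa|d\le CI$. By Gronwall's inequality $I$ stays bounded below, and $I=\dot d^2$ at each reflection. In particular the number of reflections is bounded.

The singularities of a Dirichlet wave, up to the boundary, propagate along generalized bicharacteristics \cite[Theorem 24.5.3]{Hor}. Those of $z$ pass over $Z$ at time $s$. So over $\Sigma$ the wave front set of $\partial_\nu z$ lies in a closed conic subset of the hyperbolic region that does not depend on $z$.

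Choose $\theta\in C_0^\infty(J)$ equal to one on $[0,T]$. Choose $G$ as in Lemma \ref{trace}, microlocally equal to the identity near the part of that conic set over $\supp\theta$. Then $(\Id-G)\theta\partial_\nu z$ is smooth. The normal derivative of a Dirichlet wave is bounded in $L^2(\Sigma)$ by its energy norm \cite{LLT}, so the closed graph theorem gives
\begin{equation}\label{test}
\|\theta\partial_\nu z\|_{L^2(\Sigma)}+\|(\Id-G)\theta\partial_\nu z\|_{H^1(\Sigma)}\le C\|\zz(s)\|.
\end{equation}

Next we define a solution $U^t$ of the wave equation in $J\times S$. It is zero at negative times and equals $u$ at times in $[0,t]$. After time $t$ it is continued with the time independent boundary values $h(t)$ on $\partial\Omega$ and $0$ on $|x|=R$. Its Cauchy data are continuous in time, and after time $t$ its energy is constant and equal to $e(t)$. By Poincar\'e's inequality, $U=U^T-U^t$ satisfies
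$$\|U\|^2_{H^1(J\times S)}\le C\Big(e(t)+e(T)+\int_0^Te(r)\,dr\Big).$$

The time derivative of $q=U|_\Sigma$ is exactly $1_{[t,T]}h_t$. The integral to be estimated therefore equals
$$(G^*\partial_tq,\theta\partial_\nu z)_{L^2(\Sigma)}-\big(q,\partial_t(\Id-G)\theta\partial_\nu z\big)_{L^2(\Sigma)}.$$
Since $[G^*,\partial_t]$ has order zero, Lemma \ref{trace} and the trace theorem bound $\|G^*\partial_tq\|_{L^2}+\|q\|_{L^2}$ by $C\|U\|_{H^1}$. Now use \eqref{test}.
\end{proof}

\bigskip
\centerline{\sc 6. Proof of Theorem \ref{main}}
\medskip

The following proposition takes the place of the observability inequality in \cite{P16}, which fails when some singularities are invisible.

\begin{proposition}\label{key}
Let $\Omega$ be strictly convex. If $\ff_k\rightharpoonup0$ in $\cH(\Omega)$ and $D(\ff_k)\to0$, then $\|\bA_a\Lambda_a\ff_k\|\to0$.
\end{proposition}

\begin{proof}
By density we may assume that $\ff_k\in C_0^\infty(\Omega)^2$. It is enough to prove the claim along a subsequence, so we may use Lemma \ref{measures}. We omit the index $k$. The energies of $u$, $v$ and $w$ are uniformly bounded, and each term on the right of \eqref{loss} tends to zero.

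\smallskip
{\it Step 1. No energy remains outside $\Omega$ or on its boundary.}
The measures $\mu_0$ and $\mu_T$ vanish over the complement of $\overline\Omega$, because $e(0)=0$ and $e(T)\to0$. A geodesic through a point outside $\overline\Omega$ avoids $\overline\Omega$ in at least one of its two directions. By Lemma \ref{measures}(c), every $\mu_t$ vanishes over the complement of $\overline\Omega$.

Let $0<t<T$, and let $F_\pm$ be the set of $(x,\xi)\in S^*M$ with $x\in\partial\Omega$ and $\pm\xi\cdot\nu\ge0$. For small $\delta>0$ the set $\Phi^{\pm\delta}F_\pm$ lies outside $\overline\Omega$, so its $\mu_{t\pm\delta}$ measure is zero. Lemma \ref{measures}(b) gives $\mu_t(F_\pm)\le C\delta^2$. Hence $\mu_t$ is carried by $S^*\Omega$.

Choose $\chi_j\in C_0^\infty(\Omega)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ pointwise in $\Omega$. By Lemma \ref{measures}(a), and since $u(t)\to0$ in $L^2$,
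\begin{equation}\label{tight}
\lim_j\limsup_k\|(1-\chi_j)\uu(t)\|=0\quad\text{and}\quad\lim_ke(t)=0,\qquad0<t<T.
\end{equation}
By dominated convergence, $\int_0^Te(r)\,dr\to0$ as well.

\smallskip
{\it Step 2. Testing the reversed wave.}
Fix $t\in(0,T)$ and $j$, and let $z$ be the Dirichlet wave with $\zz(t)=\chi_j\uu(t)$. Its energy is bounded in $k$. Green's formula, applied separately to $u$ and $w$, gives for $r\in[0,T]$
$$\langle\vv(r),\zz(r)\rangle=\langle[\phi,0],\zz(T)\rangle-\int_r^T\!\!\int_\Omega ac^{-2}v_tz_t\,dx\,dt'-\int_r^T\!\!\int_{\partial\Omega}h_t\,\partial_\nu z\,dS\,dt'.$$
The first two terms on the right tend to zero because $D(\ff)\to0$. The last one does so by Lemma \ref{flux} and Step 1. Thus
\begin{equation}\label{orth}
\langle\vv(r),\zz(r)\rangle\to0,\qquad0\le r\le T.
\end{equation}

\smallskip
{\it Step 3. Intermediate times.}
Since $w=u-v$,
$$\|\vv(t)\|^2=2\langle\uu(t),\vv(t)\rangle-\big(\|\uu(t)\|^2-\|\ww(t)\|^2\big).$$
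The term in parentheses tends to zero by \eqref{loss} and \eqref{tight}. Split $\uu(t)=\zz(t)+(1-\chi_j)\uu(t)$ in the first term and use \eqref{orth} with $r=t$. Letting $k\to\infty$ and then $j\to\infty$, we obtain $\|\vv(t)\|\to0$.

\smallskip
{\it Step 4. The initial time.}
The difference $w-z$ vanishes on the boundary. It solves the undamped equation with the source $-a(u_t+v_t)$, which is bounded in $L^\infty(0,T;L^2)$. Hence
$$\|\ww(0)-\zz(0)\|\le\|(1-\chi_j)\uu(t)\|+\|\vv(t)\|+Ct,$$
with $C$ independent of $j$, $k$ and $t$. On the other hand, $\ff=\vv(0)+\ww(0)$ and \eqref{D} give
$$\|\vv(0)\|^2=D(\ff)-2\langle\vv(0),\ww(0)\rangle.$$
By \eqref{orth} with $r=0$ and Step 3,
$$\limsup_k\|\vv(0)\|^2\le C\limsup_k\|(1-\chi_j)\uu(t)\|+Ct.$$
Let $j\to\infty$ and then $t\to0$.
\end{proof}

\noindent{\bf 6.1 Convergence.}
The sum of the first $m$ terms of \eqref{series} is $\ff-\bK^m\ff$, so we must show that $\bK^m\to P_\cN$ strongly. By \eqref{D},
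\begin{equation}\label{dec}
\|\bK\ff\|^2\le\|\ff\|^2-D(\ff).
\end{equation}
If $\bK\ff=\ff$, then $D(\ff)=0$, and $\ff\in\cN$ by Lemma \ref{kernel}(b). The converse is clear, so $\ker(\Id-\bK)=\cN$. An operator of norm at most one has the same fixed vectors as its adjoint. Therefore $\cN^\perp$ is invariant under $\bK$, and it is the closure of the range of $\Id-\bK$. As in the classical criterion of \cite{BP}, it is enough to prove that
\begin{equation}\label{regular}
\bK^m(\Id-\bK)\ff\to0\qquad\text{for all }\ff\in\cN^\perp.
\end{equation}

Put $\ff_m=\bK^m\ff$. By \eqref{dec}, $\sum_mD(\ff_m)\le\|\ff\|^2$, so $D(\ff_m)\to0$. The form $D$ is weakly lower semicontinuous. Hence every weak limit point of $\ff_m$ lies in $\cN$, by Lemma \ref{kernel}(b). It also lies in $\cN^\perp$, and we conclude that $\ff_m\rightharpoonup0$. Proposition \ref{key} now gives
$$(\Id-\bK)\ff_m=\Pi\bA_a\Lambda_a\ff_m\to0.$$
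This is \eqref{regular}, and (i) is proved.

The first assertion of (ii) is Lemma \ref{kernel}(a). The second holds because, by Theorem \ref{uniq}, the elements of $\cN\subset\cV$ vanish where $\dist(x,\partial\Omega)<T$.

\medskip
\noindent{\bf 6.2 The norm of the error operator.}
Assume (C). Let $T>\ell T_0/2$ and suppose that $\|\bK\|=1$. By \eqref{dec} there are unit vectors $\ff_k\in\cX$ with $D(\ff_k)\to0$. Since $T>\ell T_1$, we have $\cN=\{0\}$, and as above $\ff_k\rightharpoonup0$. The measure $\mu_0$ of a subsequence has mass one and is carried by the covectors over $\overline\Omega$.

Since $\mu_T$ vanishes outside $\overline\Omega$, Lemma \ref{measures}(d) shows that $\gamma_\rho(T)\in\overline\Omega$ for $\mu_0$-almost every $\rho$. If $\cX=\cV$, then also $\gamma_\rho(-T)\in\overline\Omega$ almost everywhere, because $\mu_0$ is even. Geodesics do not return to $\overline\Omega$ after leaving it. So in both cases $\overline\Omega$ contains a geodesic segment of length $2T/\ell>T_0$, a contradiction.

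Now let $T<\ell T_0/2$. By strict convexity, the open set $\Omega$ contains a compact geodesic segment of length $2T/\ell$. Let $(x_0,\xi_0)\in S^*\Omega$ correspond to its initial point if $\ell=2$, and to its midpoint if $\ell=1$. Take $b\in C_0^\infty(\Omega)$, $b\not\equiv0$, supported very near $x_0$. Put $f_k=k^{-1}b\cos(kx\cdot\xi_0)$ and
$$\ff_k=[f_k,\;c|\xi_0|b\sin(kx\cdot\xi_0)]\quad\text{if }\ell=2,\qquad\ff_k=[f_k,-af_k]\quad\text{if }\ell=1.$$
Then $\ff_k\rightharpoonup0$, and $\|\ff_k\|$ has a positive limit. For $\ell=2$ we have $\psi_k(0)=-ic|\xi_0|be^{ikx\cdot\xi_0}+o(1)$ in $L^2$, so $\mu_0$ is carried by the direction $\xi_0$ over $\supp b$. For $\ell=1$ it is carried by the directions $\pm\xi_0$ over $\supp b$. By Lemma \ref{measures}(d), all the $\mu_t$ lie over one compact subset of $\Omega$.

Let $\chi\in C_0^\infty(\Omega)$ equal one near that set, and put $U_k=(1-\chi)u_k$. The energy of $U_k$ tends to zero at each time, and
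$$(\partial_t^2-a\partial_t-c^2\Delta)U_k=-2a\partial_tU_k+[c^2\Delta,\chi]u_k\to0\quad\text{in }L^1(0,T;L^2).$$
The difference $v_k-U_k$ vanishes on the boundary. Its data at $t=T$ tend to zero, because the harmonic extension minimizes the energy. The energy estimate gives $\bA_a\Lambda_a\ff_k\to0$. Thus $\bK\ff_k-\ff_k\to0$, and $\|\bK\|=1$. \qed

\bigskip
\centerline{\sc 7. Proof of Theorem \ref{general}}
\medskip

Let $\bK_a^s=\Id-\bA_a^s\Lambda_a$. By \eqref{error}, $\bK_a^s\ff$ is continuous in $s$. On $\cX$ we have
$$\overline\bK=\tfrac12(\Id+\mathbf L),\qquad\mathbf L=\frac1T\int_0^T\Pi\bK_a^s\,ds.$$
Identity \eqref{D} does not use convexity, and it gives $\|\bK^s_a\ff\|^2\le\|\ff\|^2-e(s)$. By the parallelogram law and Jensen's inequality,
\begin{equation}\label{avg}
\|\overline\bK\ff\|^2+\|\ff-\overline\bK\ff\|^2=\tfrac12\big(\|\ff\|^2+\|\mathbf L\ff\|^2\big)\le\|\ff\|^2-\frac1{2T}\int_0^Te(s)\,ds.
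\end{equation}
If the last integral is zero, then $u=0$ outside $\Omega$. Hence $\ker(\Id-\overline\bK)=\cN$. Applying \eqref{avg} to the iterates and summing, we get
$$\sum_m\|\overline\bK^m(\Id-\overline\bK)\ff\|^2\le\|\ff\|^2.$$
So \eqref{regular} holds for $\overline\bK$, and (i) and (ii) follow as in \S6.1.

Assume (C) and $T>\ell T_0/2$, and suppose that $\|\overline\bK\|=1$. By \eqref{avg} there are unit vectors $\ff_k\in\cX$ with $\int_0^Te_k(s)\,ds\to0$. Their weak limit points lie in $\cN=\{0\}$. Along a subsequence, $e_k(s)\to0$ for all $s$ in a countable dense subset of $[0,T]$. By Lemma \ref{measures}(d), $\gamma_\rho([0,T])\subset\overline\Omega$ for $\mu_0$-almost every $\rho$. If $\cX=\cV$, the evenness of $\mu_0$ gives $\gamma_\rho([-T,T])\subset\overline\Omega$ almost everywhere. Since $\mu_0$ has mass one, this contradicts $2T/\ell>T_0$.

Finally, suppose that $\Omega$ contains a compact geodesic segment of length $2T/\ell$. The construction in \S6.2 uses only this segment, and it gives $\bA_a^s\Lambda_a\ff_k\to0$ for every $s\in(0,T]$. By dominated convergence $\overline\bK\ff_k-\ff_k\to0$, and so $\|\overline\bK\|=1$. \qed

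\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
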